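\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\twoexp}{\textsf{2-EXPTIME}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\nloc}{\mathit{nil}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\hp}{\mathfrak{h}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\blank}{\mathtt{B}}
\newcommand{\bigast}{\mathop{\scalebox{1.7}{\raisebox{-0.2ex}{$\ast$}}}}
\newcommand{\node}[3]{#1\langle\, #2 \mid #3 \,\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{A Short Proof that Entailment in Separation Logic\\
with Inductive Definitions is \twoexp-hard}
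\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entailment between symbolic heaps is decidable when the inductive rules
are progressing, connected and established \cite{IRS13}. Echenim, Iosif
and Peltier \cite{EIP20} proved that it is \twoexp-hard, already between
two unary predicate atoms. We give a simpler proof of their theorem.
The reduction still starts from alternating Turing machines with
exponential space, but it never stores, guesses, increments or compares
tape addresses. The parameters of a predicate describe a set of tape
cells by the residues of their distances to the head, so a move of the
head merely permutes the parameters. The machine is encoded by four
schemes of productions, which are verified by one induction.
\end{abstract}

\section{Introduction}

Separation logic \cite{Rey02} describes the memory of programs that
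manipulate pointers. Its separating conjunction splits the memory into
disjoint parts, and structures of unbounded size are specified by
inductive rules. For instance, the rules
\[
\mathsf{ls}(x,y) \Leftarrow x \mapsto (y,\nil)
\qquad\qquad
\mathsf{ls}(x,y) \Leftarrow \exists z~.~ x \mapsto (y,z) * \mathsf{ls}(z,y)
\]
define the nonempty lists whose entries all equal $y$. On a list of
$\nil$'s, the atom $\mathsf{ls}(x,y)$ holds only if $y$ is $\nil$. Thus a
rule can test a parameter simply by placing it in a field. This is the
only kind of test on parameters that we shall need.

Entailment between inductively defined predicates is undecidable
\cite{AGHKO14,IRV14}. Iosif, Rogalewicz and \v{S}im\'a\v{c}ek \cite{IRS13}
obtained decidability under three conditions on the rules. For this
class, an \textsf{EXPTIME} lower bound appeared in \cite{AGHKO14,IRV14}.
Echenim, Iosif and Peltier \cite{EIP20} raised it to \twoexp, which
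matches the upper bounds of \cite{EIP21,MPZ23}. Later accounts
\cite{EIP21,EP25} refer to \cite{EIP20} for the lower bound, and we know
of no other proof of it.

In the reduction of \cite{EIP20}, the left-hand side of the entailment
generates \emph{pseudo-derivations}, which respect the finite control of
an alternating machine but ignore its tape. The right-hand side
generates those that contain an error. We keep this plan, which descends
from Meyer and Stockmeyer \cite{MS72}. Most of the work in \cite{EIP20}
comes from writing the position of the head, in binary, in every
configuration. There are then three kinds of error: a wrong position, a
read that disagrees with the last write, and a read that disagrees with
the initial tape. Detecting them takes more than twenty rule schemes,
with gadgets for guessing and comparing bit vectors.

In this paper the heap contains no positions. The right-hand side holds
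a claim of the form ``every cell of the set $D$ contains the symbol
$c$'', where $D$ is given by a \emph{sieve}: a table of forbidden
residues, modulo $1,\dots,m$, for the distance to the head. A move
rotates the rows of the table, and a write forbids one more residue.
Neither operation involves a test. The initial tape is covered by the
single claim that all cells are blank. Only one kind of error remains, a
read that contradicts the current claim, and three schemes detect it.

Several ingredients are borrowed. Inclusion of tree languages was
reduced to entailment in \cite{IRV14}, and predicate parameters serve as
bits in \cite{BFNG14,EIP20}. The use of residues modulo small numbers in
hardness proofs goes back at least to Stockmeyer and Meyer \cite{SM73};
Czerner et al.\ \cite{CEKW24} use them to single out cells of an
exponentially long tape. The only result that our proof takes from the
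literature is the simulation of doubly exponential time in alternating
exponential space \cite{CKS81}, which is also the starting point of
\cite{EIP20}.

\section{Separation Logic with Inductive Definitions}

We use the logic of \cite{EIP20}. A \emph{term} is a variable or the
constant $\nil$. For a fixed number $\kappa$ of record fields,
formul{\ae} are built from terms $s_i$ and predicate symbols $p$ as
follows:
\[
\phi ::= s_0 \mapsto (s_1,\dots,s_\kappa) \mid p(s_1,\dots,s_n)
\mid s_1 \approx s_2 \mid s_1 \not\approx s_2
\mid \phi * \phi \mid \exists x~.~\phi .
\]
A \emph{rule} has the form $p(x_1,\dots,x_n) \Leftarrow \rho$, where the
free variables of the \emph{body} $\rho$ are among $x_1,\dots,x_n$.

Fix a countably infinite set of \emph{locations}, one of which is called
$\nloc$. A \emph{structure} $(\st,\hp)$ consists of a \emph{store}
$\st$, which sends terms to locations and $\nil$ to $\nloc$, and a
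\emph{heap} $\hp$, which is a finite partial map from locations other
than $\nloc$ to $\kappa$-tuples of locations. We write $\uplus$ for the
union of heaps with disjoint domains. For a finite set $\sys$ of rules,
$\models_\sys$ is the least relation such that $(\st,\hp)$ satisfies:
\begin{itemize}
\item $s_0 \mapsto (s_1,\dots,s_\kappa)$, if
  $\hp = \{\st(s_0) \mapsto (\st(s_1),\dots,\st(s_\kappa))\}$;
\item $s_1 \approx s_2$ (resp.\ $s_1 \not\approx s_2$), if $\hp$ is empty
  and $\st(s_1),\st(s_2)$ are equal (resp.\ distinct);
\item $\phi_1 * \phi_2$, if $\hp = \hp_1 \uplus \hp_2$ with
  $(\st,\hp_i) \models_\sys \phi_i$ for $i=1,2$;
\item $\exists x~.~\phi$, if $(\st[x \leftarrow \ell],\hp) \models_\sys \phi$
  for some location $\ell$;
\item $p(\vec{s})$, if $(\st,\hp) \models_\sys \rho[\vec{s}/\vec{x}]$ for
  some rule $p(\vec{x}) \Leftarrow \rho$ of $\sys$.
\end{itemize}
Taking the least relation amounts to allowing only finite unfoldings of
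the predicates. The \emph{entailment} $\phi \models_\sys \psi$ holds if
every structure that satisfies $\phi$ also satisfies $\psi$.

\section{A Decidable Class of Entailments}

The conditions of \cite{IRS13}, in the form used by \cite{EIP20}, are
the following.

\begin{definition}
A set of rules $\sys$ is \emph{PCE} if each of its rules has the form
\[
p(x_1,\dots,x_n) \Leftarrow \exists \vec{z}~.~
x_1 \mapsto (s_1,\dots,s_\kappa) * \psi
\]
and is:
\begin{itemize}
\item \emph{progressing}: $\psi$ is a possibly empty separating
  conjunction of predicate atoms and equational atoms;
\item \emph{connected}: the first argument of each predicate atom of
  $\psi$ is one of $s_1,\dots,s_\kappa$;
\item \emph{established}: if
  $(\st,\hp) \models_\sys x_1 \mapsto (s_1,\dots,s_\kappa) * \psi$, then
  $\st(z) \in \dom(\hp)$ for all $z$ in $\vec{z}$.
\end{itemize}
\end{definition}

As in the reduction of \cite{EIP20}, we take $\kappa = 2$. The result
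carries over to any larger $\kappa$ by filling the extra fields with
$\nil$.

\section{Alternating Turing Machines}

An \emph{alternating Turing machine} (ATM) $M$ has a finite set $Q$ of
states, each either \emph{existential} or \emph{universal}, an initial
state $q_0$, a finite alphabet $\Gamma$ with a blank symbol $\blank$,
and a set of transitions
$\delta \subseteq Q \times \Gamma \times Q \times \Gamma \times \{-1,+1\}$.

We always view the tape from the head. A \emph{tape} is a map
$\tau : \Z \to \Gamma$, where $\tau(d)$ is the symbol $d$ cells to the
right of the head. Writing $b$ and moving by $\mu$ turns $\tau$ into the
tape $\tau^{b,\mu}$ given by
\[
\tau^{b,\mu}(d) = \tau[0 \leftarrow b](d+\mu),
\]
where $\tau[0 \leftarrow b]$ is $\tau$ with its value at $0$ changed to
$b$. A transition $(q,a,q',b,\mu)$ \emph{applies} to the
\emph{configuration} $(q,\tau)$ if $\tau(0)=a$, and it leads to
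$(q',\tau^{b,\mu})$. An execution with moves $\mu_1,\mu_2,\dots$
\emph{visits} the cells $0,\ \mu_1,\ \mu_1+\mu_2,\ \dots$

A \emph{derivation} is a finite tree of configurations. A node with an
existential state has one child, obtained by some applicable transition.
A node with a universal state has one child for each applicable
transition, and so it is a leaf if there is none. The machine
\emph{accepts} a tape $\tau$ if there is a derivation with root
$(q_0,\tau)$. It accepts a word $w$ if it accepts the tape that holds
$w$ from cell $0$ on and is blank elsewhere.

\begin{theorem}[Chandra, Kozen and Stockmeyer \cite{CKS81}]\label{thm:cks}
For every language in \twoexp, there are an ATM that accepts it and a
polynomial $f$ with natural coefficients such that no execution on an
input $w$ visits more than $2^{f(|w|)}$ cells.
\end{theorem}

Replacing $\Z$ by $\Z_N = \Z/N\Z$ in the definitions gives machines with
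a \emph{circular} tape of $N$ cells. We are free to choose a convenient
$N$.

\begin{lemma}\label{lem:atm}
The following problem is \twoexp-hard: given an ATM $M$ and an integer
$m \geq 1$ in unary, does $M$ accept the blank circular tape of
$N = \lcm(1,\dots,m)$ cells?
\end{lemma}

\begin{proof}
If $m = 2n+1$, then $N \geq 4^n$. We recall the argument of Nair
\cite{Nai82}. The integral $\int_0^1 x^n(1-x)^n\,dx$ lies in
$(0,4^{-n}]$. It is also an integer combination of $1,1/2,\dots,1/m$,
hence an integer multiple of $1/N$. So $1/N \leq 4^{-n}$.

Now take a machine as in Theorem~\ref{thm:cks} and an input $w$. Let $M$
write $w$ on a blank tape, walk back, and run that machine. No execution
of $M$ visits more than $4^n$ cells, where $n = |w|+f(|w|)+1$. Put
$m = 2n+1$. The visited cells are consecutive, so they are distinct
modulo $N$. Hence, step by step, $M$ reads the same symbols and has the
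same applicable transitions on the circular tape as on the infinite one.
It therefore accepts the blank circular tape if and only if the original
machine accepts $w$.
\end{proof}

\section{The Reduction}

Fix $M$, $m$ and $N$ as in Lemma~\ref{lem:atm}. We construct an
entailment that holds exactly when $M$ does not accept the blank
circular tape. Section~\ref{sec:short} lets us write rules as
productions of a tree grammar. Section~\ref{sec:left} defines the
left-hand side and Section~\ref{sec:right} the right-hand side.

\subsection{Grammars as Shorthands for Rules}\label{sec:short}

From now on, a \emph{tree} is a bit ($0$ or $1$) or a pair $(t_1,t_2)$
of trees. A \emph{grammar} is a finite set of \emph{productions}
$R(\vec{y}) \to (\pi_1,\pi_2)$. Here $R$ is a nonterminal, $\vec{y}$ is
a possibly empty tuple of distinct parameters, and $\pi_1,\pi_2$ are
\emph{patterns}:
\[
\pi ::= u \mid R'(u_1,\dots,u_n) \mid (\pi,\pi),
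\qquad \text{where $u,u_1,\dots,u_n$ are bits or members of $\vec{y}$.}
\]
A \emph{call} is a pattern $R(\vec{v})$ whose arguments are all bits.
Each pattern $\pi$ without parameters \emph{generates} a set of trees
$\lang(\pi)$. These are the least sets such that a bit generates itself,
$\lang((\pi_1,\pi_2)) = \lang(\pi_1) \times \lang(\pi_2)$, and
$\lang(R(\vec{v})) \supseteq \lang(\pi[\vec{v}/\vec{y}])$ for every
production $R(\vec{y}) \to \pi$.

The next lemma is a direct translation: a pair becomes a heap cell, $0$
becomes $\nil$, and $1$ becomes a pointer to a special cell. As with the
constants in \cite{EIP20}, that cell is allocated at the top and passed
down as a parameter.

\begin{lemma}\label{lem:grammar}
Given a grammar and two calls $C,C'$, one can compute in polynomial time
a PCE set of rules $\sys$ without equational atoms, defining unary
predicates $p_C$ and $p_{C'}$, such that
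$p_C(x) \models_\sys p_{C'}(x)$ if and only if
$\lang(C) \subseteq \lang(C')$.
\end{lemma}

\begin{proof}
As long as some production $R(\vec{y}) \to (\pi_1,\pi_2)$ has a pair as
a component $\pi_i$, replace that component by $R'(\vec{y})$, where $R'$
is a new nonterminal with the single production $R'(\vec{y}) \to \pi_i$.
This preserves the generated sets and adds one production for each
nested pair.

Let $o$ be a new variable, and put $\hat{0} = \nil$, $\hat{1} = o$, and
$\hat{y} = y$ for parameters $y$. For a production
$R(\vec{y}) \to (\pi_1,\pi_2)$, let $J$ be the set of those
$i \in \{1,2\}$ for which $\pi_i$ has the form $R_i(\vec{u}_i)$. Let
$z_i$ be a new variable if $i \in J$, and the term $\hat{\pi}_i$
otherwise. The production becomes the rule
\[
R(x,o,\vec{y}) \Leftarrow \exists (z_i)_{i \in J}~.~
x \mapsto (z_1,z_2) * \bigast_{i \in J} R_i(z_i,o,\hat{\vec{u}}_i).
\]
For $C = R(\vec{v})$, and likewise for $C'$, we add
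\[
p_C(x) \Leftarrow \exists o \exists z~.~
x \mapsto (o,z) * \mathsf{leaf}(o) * R(z,o,\hat{\vec{v}}),
\qquad\quad
\mathsf{leaf}(x) \Leftarrow x \mapsto (\nil,\nil).
\]
These rules are progressing and connected. Each existential variable is
the first argument of a predicate atom, so it is allocated by progress.
Hence the rules are established.

Fix a location $\omega \neq \nloc$. Say that $(\emptyset,\nloc)$
\emph{represents} $0$, that $(\emptyset,\omega)$ represents $1$, and
that $(\{\ell \mapsto (\ell_1,\ell_2)\} \uplus \hp_1 \uplus \hp_2,\ \ell)$
represents $(t_1,t_2)$ if $\ell \notin \{\nloc,\omega\}$ and each
$(\hp_i,\ell_i)$ represents $t_i$. Every tree has a representation,
obtained by giving each pair its own location. Conversely, $(\hp,\ell)$
represents at most one tree, which is found by following pointers from
$\ell$ down to $\nloc$ or $\omega$. If $\st(o) = \omega \notin \dom(\hp)$,
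then for every call $R(\vec{v})$,
\[
(\st,\hp) \models_\sys R(z,o,\hat{\vec{v}})
\quad\Longleftrightarrow\quad
(\hp,\st(z)) \text{ represents a tree of } \lang(R(\vec{v})).
\]
We show this by induction on the size of $\hp$. Both sides say that
there are a production $R(\vec{y}) \to (\pi_1,\pi_2)$ and a decomposition
$\hp = \{\st(z) \mapsto (\ell_1,\ell_2)\} \uplus \hp_1 \uplus \hp_2$ such
that each $(\hp_i,\ell_i)$ represents a tree of
$\lang(\pi_i[\vec{v}/\vec{y}])$. On the right, this is the definition.
On the left, unfold the atom once. For $i \in J$, apply the induction
hypothesis to $\hp_i$. For $i \notin J$, the rule asks that $\hp_i$ be
empty and that $\ell_i$ be $\nloc$ or $\omega$, according to the bit
$\pi_i[\vec{v}/\vec{y}]$.

So the models of $p_C(x)$ are exactly the structures of the form
\[
\bigl(\st,\ \{\st(x) \mapsto (\omega,\ell)\} \uplus
\{\omega \mapsto (\nloc,\nloc)\} \uplus \hp\bigr)
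\]
in which $(\hp,\ell)$ represents, for this $\omega$, a tree of
$\lang(C)$. The same holds for $C'$. Such a structure determines its
tree, and every tree arises from some structure. The lemma follows.
\end{proof}

\subsection{Pseudo-derivations as Trees}\label{sec:left}

An \emph{instruction} records what happens at one node of a derivation.
It is a tuple
\[
\theta = \bigl(q,\ a,\ (q_1,b_1,\mu_1),\dots,(q_r,b_r,\mu_r)\bigr)
\]
such that every $(q,a,q_j,b_j,\mu_j)$ is in $\delta$. If $q$ is
existential, we require $r=1$. If $q$ is universal, we require that
these be all the transitions that begin with $(q,a)$, listed once each
in a fixed order; here $r=0$ is possible. There are at most
$|\delta| + |Q|\,|\Gamma|$ instructions. Whenever an instruction is
called $\theta$, its components are named as above.

\begin{definition}
A \emph{pseudo-derivation from $q$} is a finite expression
$t = \theta(t_1,\dots,t_r)$, where $\theta$ is an instruction with first
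component $q$ and each $t_j$ is a pseudo-derivation from $q_j$. It
\emph{fits} a tape $\tau : \Z_N \to \Gamma$ if $\tau(0) = a$ and each
$t_j$ fits $\tau^{b_j,\mu_j}$.
\end{definition}

A pseudo-derivation from $q$ that fits $\tau$ is just a derivation with
root $(q,\tau)$, labeled by instructions instead of configurations. Thus
$M$ accepts $\tau$ if and only if some pseudo-derivation from $q_0$ fits
$\tau$.

Write $[\pi_1,\dots,\pi_n]$ for the list
$(\pi_1,(\pi_2,\dots(\pi_n,0)\dots))$. Number the instructions
$1,2,\dots$, and let $\overline{\theta}$ be the list of $i$ zeros if
$\theta$ has number $i$. We use the abbreviation
\[
\node{\theta}{u_1,\dots,u_m}{\pi_1,\dots,\pi_r}
= [\,\overline{\theta},u_1,\dots,u_m,\pi_1,\dots,\pi_r\,].
\]
We identify the pseudo-derivation $\theta(t_1,\dots,t_r)$, recursively,
with the tree $\node{\theta}{0,\dots,0}{t_1,\dots,t_r}$. The $m$ zeros
give the right-hand side room to test $m$ parameters. A list determines
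its entries, so this tree is generated by a parameter-free pattern
$\node{\theta'}{u_1,\dots,u_m}{\pi_1,\dots,\pi_{r'}}$ if and only if
\begin{equation}\label{eq:match}
\theta' = \theta, \qquad u_1 = \dots = u_m = 0, \qquad
t_j \in \lang(\pi_j) \text{ for all } j. \tag{$\dagger$}
\end{equation}

For each state $q$ we take a nonterminal $P_q$ without parameters, and
for each instruction $\theta$ the production
\begin{equation}\label{prod:left}
P_q \to \node{\theta}{0,\dots,0}{P_{q_1},\dots,P_{q_r}}.
\end{equation}
These productions restate the definition, so $\lang(P_q)$ is the set of
pseudo-derivations from $q$.

\subsection{Encoding Non-acceptance as an Entailment}\label{sec:right}

Let $I = \{(k,i) \mid 1 \leq k \leq m,\ i \in \Z_k\}$. A \emph{sieve} is
a tuple of bits $\vec{v} = (v_{k,i})_{(k,i) \in I}$, where $v_{k,i} = 1$
means that the residue $i$ modulo $k$ is forbidden. The cells that pass
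through the sieve form the set
\[
D(\vec{v}) = \{ d \in \Z_N \mid v_{k,\,d \bmod k} = 0
\text{ for all } k = 1,\dots,m \},
\]
which is well defined because every $k \leq m$ divides $N$.

Let $\vec{0}$ be the sieve that forbids nothing, and $\vec{e}$ the sieve
that forbids exactly the nonzero residues. For any $I$-indexed tuple
$\vec{u}$ of bits or parameters, let $\vec{u} \setminus k$ be $\vec{u}$
with the entry $u_{k,0}$ replaced by $1$. Let $\vec{u}^{\mu}$ be the
rearrangement of $\vec{u}$ whose entry at $(k,i)$ is $u_{k,i+\mu}$, with
addition in $\Z_k$. Since $N$ is the \emph{least} common multiple, $0$
is the only element of $\Z_N$ whose residues modulo $1,\dots,m$ all
vanish. Hence, for every sieve $\vec{v}$,
\begin{equation}\label{eq:sieve}
\begin{gathered}
D(\vec{0}) = \Z_N, \qquad D(\vec{e}) = \{0\}, \qquad
\bigcup_{k=1}^m D(\vec{v} \setminus k) = D(\vec{v}) \setminus \{0\}, \\
D(\vec{v}^{\mu}) = \{ d \mid d + \mu \in D(\vec{v}) \}.
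\end{gathered}
\tag{$\ddagger$}
\end{equation}

For each $c \in \Gamma$ we take a nonterminal $W_c$ with parameters
$\vec{y} = (y_{k,i})_{(k,i) \in I}$. The call $W_c(\vec{v})$ searches
for a wrong read, under the claim that all cells of $D(\vec{v})$ contain
$c$. For every instruction $\theta$, every $c \in \Gamma$,
$1 \leq j \leq r$ and $1 \leq k \leq m$, the productions are:
\begin{align}
W_c(\vec{y}) &\to
\node{\theta}{y_{1,0},\dots,y_{m,0}}{P_{q_1},\dots,P_{q_r}}
\qquad \text{if } c \neq a, \label{prod:error}\\
W_c(\vec{y}) &\to
\node{\theta}{0,\dots,0}
{P_{q_1},\dots,W_{b_j}(\vec{e}^{\mu_j}),\dots,P_{q_r}}, \label{prod:new}\\
W_c(\vec{y}) &\to
\node{\theta}{0,\dots,0}
{P_{q_1},\dots,W_{c}((\vec{y} \setminus k)^{\mu_j}),\dots,P_{q_r}}.
\label{prod:keep}
\end{align}
In (\ref{prod:new}) and (\ref{prod:keep}), the occurrence of $W$ takes
the place of $P_{q_j}$. Production (\ref{prod:error}) does not depend on
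$j$ or $k$, and is present also when $r=0$. It reports an error: the
claim covers the cell under the head, but the instruction reads another
symbol. Production (\ref{prod:new}) starts a new claim about the cell
just written. Production (\ref{prod:keep}) keeps a part of the old claim
that avoids this cell.

\begin{example}
Let $m=3$, so that $N=6$. The call $W_\blank(\vec{0})$ claims that all
six cells are blank. Suppose that the machine writes $b$ and moves
right. For $k = 1,2,3$, the set $D(\vec{0} \setminus k)$ is $\emptyset$,
$\{1,3,5\}$ and $\{1,2,4,5\}$, respectively. After the move,
(\ref{prod:keep}) therefore claims that the cells of $\emptyset$, of
$\{0,2,4\}$ or of $\{0,1,3,4\}$ are blank, while (\ref{prod:new}) claims
that cell $5 = -1$ contains $b$. Together these claims give exactly the
new tape. \hfill$\blacksquare$
\end{example}

The same happens at every step. Say that a set $F$ of calls of the form
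$W_c(\vec{v})$ \emph{describes} a tape $\tau : \Z_N \to \Gamma$ if
\[
\tau^{-1}(c) = \bigcup \{ D(\vec{v}) \mid W_c(\vec{v}) \in F \}
\qquad \text{for every } c \in \Gamma.
\]
Such a set $F$ is necessarily nonempty.

\begin{lemma}\label{lem:main}
Let $t$ be a pseudo-derivation and let $F$ describe $\tau$. Then some
call in $F$ generates $t$ if and only if $t$ does not fit $\tau$.
\end{lemma}

\begin{proof}
We use induction on $t = \theta(t_1,\dots,t_r)$, for all $F$ and $\tau$
at once. By (\ref{eq:match}), only the productions written for $\theta$
can generate $t$. Their entries $P_{q_j}$ impose no condition, since
$t_j \in \lang(P_{q_j})$ for all $j$.

A call $W_c(\vec{v})$ generates $t$ by (\ref{prod:error}) if and only if
$c \neq a$ and $v_{1,0} = \dots = v_{m,0} = 0$. The latter condition
says that $0 \in D(\vec{v})$. As $F$ describes $\tau$, some call in $F$
generates $t$ by (\ref{prod:error}) if and only if $\tau(0) \neq a$.

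As $F$ is nonempty, some call in $F$ generates $t$ by (\ref{prod:new})
or (\ref{prod:keep}) if and only if, for some $j$, the tree $t_j$ is
generated by a call in
\[
F_j = \{ W_{b_j}(\vec{e}^{\mu_j}) \} \cup
\{ W_c((\vec{v} \setminus k)^{\mu_j}) \mid
W_c(\vec{v}) \in F,\ 1 \leq k \leq m \}.
\]
By (\ref{eq:sieve}), for each $c$ the sets $D(\vec{v} \setminus k)$ with
$W_c(\vec{v}) \in F$ have union $\tau^{-1}(c) \setminus \{0\}$, and
$D(\vec{e}) = \{0\}$. So, without the superscripts $\mu_j$, the set
$F_j$ would describe $\tau[0 \leftarrow b_j]$. With them, it describes
$\tau^{b_j,\mu_j}$, by the last identity of (\ref{eq:sieve}). By the
induction hypothesis, a call in $F_j$ generates $t_j$ if and only if
$t_j$ does not fit $\tau^{b_j,\mu_j}$.

Altogether, some call in $F$ generates $t$ if and only if
$\tau(0) \neq a$ or some $t_j$ does not fit $\tau^{b_j,\mu_j}$. This
says precisely that $t$ does not fit $\tau$.
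\end{proof}

The theorem of \cite{EIP20} now follows.

\begin{theorem}\label{thm:main}
Given a progressing, connected and established set of rules $\sys$ and
two unary predicates $p,p'$ defined in $\sys$, it is \twoexp-hard to
decide whether $p(x) \models_\sys p'(x)$. This holds even with
$\kappa = 2$ and without equational atoms.
\end{theorem}

\begin{proof}
The set $\{W_\blank(\vec{0})\}$ describes the blank circular tape. By
Lemma~\ref{lem:main}, the inclusion
\[
\lang(P_{q_0}) \subseteq \lang(W_\blank(\vec{0}))
\]
holds if and only if no pseudo-derivation from $q_0$ fits this tape,
that is, if and only if $M$ does not accept it. The productions
(\ref{prod:left})--(\ref{prod:keep}) are indexed by polynomially many
choices of $\theta,c,j,k$. Since $|I| = m(m+1)/2$, each has
$O(|\delta| + |Q|\,|\Gamma| + m^2)$ symbols, and the grammar can be
written down in polynomial time. Lemma~\ref{lem:grammar} turns the
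inclusion into an entailment of the required form. We have thus reduced
the complement of the problem of Lemma~\ref{lem:atm} to entailment in
polynomial time, and \twoexp\ is closed under complement.
\end{proof}

\section{Conclusion}

We have reproved the \twoexp\ lower bound of \cite{EIP20} without
encoding tape addresses in the heap. The authors of \cite{EIP20} point
out that their heaps are trees up to the sharing of polynomially many
cells with contents $(\nloc,\nloc)$. The present reduction keeps this
property, with a single shared cell, namely $\omega$. Moreover,
production (\ref{prod:left}) never uses the bit $1$, so every model of
the left-hand side is a tree without any sharing. Hardness therefore
persists when the left-hand side defines only trees and the right-hand
side may share one leaf.

\begin{thebibliography}{99}

\bibitem{AGHKO14}
T.~Antonopoulos, N.~Gorogiannis, C.~Haase, M.~Kanovich and J.~Ouaknine.
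Foundations for decision problems in separation logic with general
inductive predicates. In \emph{FoSSaCS}, 2014.

\bibitem{BFNG14}
J.~Brotherston, C.~Fuhs, J.~A. Navarro P\'erez and N.~Gorogiannis.
A decision procedure for satisfiability in separation logic with
inductive predicates. In \emph{CSL-LICS}, 2014.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer.
Alternation. \emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem{CEKW24}
P.~Czerner, J.~Esparza, V.~Krasotin and C.~Welzel-Mohr.
Computing inductive invariants of regular abstraction frameworks.
arXiv:2404.10752, 2024.

\bibitem{EIP20}
M.~Echenim, R.~Iosif and N.~Peltier.
Entailment checking in separation logic with inductive definitions is
2-EXPTIME hard. In \emph{LPAR}, 2020. arXiv:2004.07578.

\bibitem{EIP21}
M.~Echenim, R.~Iosif and N.~Peltier.
Decidable entailments in separation logic with inductive definitions:
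beyond established systems. arXiv:2007.00502. Conference version in
\emph{CSL}, 2021.

\bibitem{EP25}
M.~Echenim and N.~Peltier.
Tractable and intractable entailment problems in separation logic with
inductively defined predicates. \emph{Fundamenta Informaticae}, 194(1),
2025. arXiv:2305.08419.

\bibitem{IRS13}
R.~Iosif, A.~Rogalewicz and J.~\v{S}im\'a\v{c}ek.
The tree width of separation logic with recursive definitions.
In \emph{CADE}, 2013.

\bibitem{IRV14}
R.~Iosif, A.~Rogalewicz and T.~Vojnar.
Deciding entailments in inductive separation logic with tree automata.
In \emph{ATVA}, 2014. arXiv:1402.2127.

\bibitem{MPZ23}
C.~Matheja, J.~Pagel and F.~Zuleger.
A decision procedure for guarded separation logic: complete entailment
checking for separation logic with inductive definitions.
\emph{ACM Transactions on Computational Logic}, 24(1):1--76, 2023.

\bibitem{MS72}
A.~R. Meyer and L.~J. Stockmeyer.
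The equivalence problem for regular expressions with squaring requires
exponential space. In \emph{13th Symposium on Switching and Automata
Theory}, 1972.

\bibitem{Nai82}
M.~Nair.
On Chebyshev-type inequalities for primes.
\emph{American Mathematical Monthly}, 89(2):126--129, 1982.

\bibitem{Rey02}
J.~C. Reynolds.
Separation logic: a logic for shared mutable data structures.
In \emph{LICS}, 2002.

\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time. In \emph{STOC}, 1973.

\end{thebibliography}

\end{document}
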